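\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{de}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title{Best constants and extremals for Adams inequalities\\ with exact growth condition on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We strengthen the Adams inequality with exact growth condition for Riesz-like potentials of order $\al\in(0,n)$, replacing the Lebesgue norm on its right side by a Besov norm of negative order. For regular homogeneous kernels we determine the best constant at large heights, and the second order threshold for its validity. We prove that the inequality has an extremal for every such kernel if and only if $\al<2n/3$ and $n/\al$ is not an integer. For the fractional Laplacian, extremals exist whenever $\al<2n/3$ and $\al\ne n/2$.
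\end{abstract}

\section{Introduction and main results}

Let $0<\al<n$, $q=n/\al$ and $\be=n/(n-\al)$. For a convolution operator $Tf=K*f$, with $K(x)\sim g(x^*)|x|^{\al-n}$ and $x^*=x/|x|$, the Adams inequality with exact growth condition reads
\begin{equation}\label{qin}
\int_{\R^n}\frac{\exp_{\lceil q-2\rceil}\big[A_g^{-1}|Tf|^\be\big]}{1+|Tf|^\be}\,dx\le C\|Tf\|_q^q,\qquad \|f\|_q\le1 .
\end{equation}
Here $f$ has compact support, $\exp_N(t)=\sum_{j>N}t^j/j!$, and $A_g=\frac1n\int_{S^{n-1}}|g|^\be$. Both $K$ and $f$ may be vector valued.

The first inequality of this kind is due to Ibrahim, Masmoudi and Nakanishi [IMN], for $W^{1,2}(\R^2)$. It was extended to derivatives of integer order by Masmoudi and Sani [MS1--MS3] and by Lu, Tang and Zhu [LTZ], always with the exponent found by Adams [A] on bounded domains. Qin [Q, Theorem 1] proved \eqref{qin} for strictly Riesz-like kernels. She also showed that, for $n$-regular kernels, neither the exponent nor the power in the denominator can be improved. Morpurgo and Qin [MQ] extended the result to metric measure spaces, and allowed $\|Tf\|_p^p$ on the right for any $p\ge1$, with power $p\be/q$ in the denominator.

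These papers do not address the value of $C$ or the existence of extremals. For $W^{1,2}(\R^2)$ such questions were studied by Ibrahim, Masmoudi, Nakanishi and Sani [IMNS], using symmetrization and ordinary differential equations. They computed the concentration level, and expanded to third order the nonlinearity that separates existence from nonexistence. See also [FiM] for attainability in some first order variants.

We improve the right side of \eqref{qin}, and then study its best constant for every order $\al$.

\begin{de}
A kernel $K$ is \emph{admissible with constant} $A>0$ if there is $B$ such that, for $x,y\ne0$ and $0<r<R$,
\begin{gather}
|K(x)|\le B|x|^{\al-n},\quad |K(x)-K(y)|\le B|x-y|\min\{|x|,|y|\}^{\al-n-1},\tag{K1}\\
\int_{r<|x|<R}|K|^\be\,dx\le An\log(R/r)+B.\tag{K2}
\end{gather}
It is \emph{regular homogeneous} if $K(x)=g(x^*)|x|^{\al-n}$ with $0\not\equiv g\in C^n(S^{n-1})$.
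\end{de}

Strictly Riesz-like kernels are admissible with $A=A_g$, since they satisfy (K1) and $|K|^\be\le|g(x^*)|^\be|x|^{-n}+C\min\{|x|^{-n+\ep},|x|^{-n-\ep}\}$. Fix an even $\phi\in C_c^\infty$ with $\int\phi=1$, and let $\phi_R=R^{-n}\phi(\cdot/R)$. The norm of the Besov space $\dot B^{-n/p}_{\infty,\infty}$ is
\[
[u]_p=\sup_{R>0}R^{n/p}\|\phi_R*u\|_\infty .
\]

\begin{theorem}\label{T1}
Let $K$ be admissible with constant $A$, and let $0<p<\infty$. There is $C$ such that, for all compactly supported $f$ with $\|f\|_q\le1$,
\begin{equation}\label{besov}
\int_{\{|Tf|^\be\ge A\}}\frac{\exp\big[A^{-1}|Tf|^\be\big]}{|Tf|^{p\be/q}}\,dx\le C\,[Tf]_p^p .
\end{equation}
\end{theorem}

For $p\ge1$ we have $[u]_p\le C\|u\|_p$. So \eqref{besov} implies \eqref{qin} and its $L^p$ version in [MQ] for these kernels. In fact $[\,\cdot\,]_p$ is dominated by every translation invariant norm that scales like $L^p$ and makes $u\mapsto\int u\phi$ continuous.

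\medskip
Now let $K$ be regular homogeneous. Put $b=1/A_g$, and multiply $K$ by a constant so that $A_g=1$. Let $\cG$ be the closure in $L^q\times L^q$ of the set of pairs $(f,Tf)$, where $f$ has compact support and $Tf\in L^q$. This is the graph of the closed extension of $T$ constructed by Fontana and Morpurgo [FM, Theorem 7]. Let
\[
\cU=\{u\ne0:\ (f,u)\in\cG\text{ for some $f$ with }\|f\|_q\le1\}.
\]
By Fatou's lemma the best constant in \eqref{qin} is $b^qS(b)$, where
\[
S(b)=\sup_{u\in\cU}\frac1{\|u\|_q^q}\int_{\R^n}F_b(|u|^\be)\,dx,\qquad F_b(t)=\frac{\exp_{\lceil q-2\rceil}(t)}{b+t}.
\]
Every $b>0$ arises in this way from a multiple of the kernel. An \emph{extremal} for \eqref{qin} corresponds to a maximizer of $S(b)$.

Our constants come from two variational problems. Write $k(x)=K(-x)$ and $B_r=B(0,r)$. Let $\cP$ be the set of probability densities $\mu\in L^\be$ such that $\int|x|^\ep\mu<\infty$ for some $\ep>0$. For $\mu\in\cP$ define
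\begin{gather*}
\cN(\mu)=\int\big(|k*\mu|^\be-|k|^\be\chi_{B_1^c}\big),\qquad H(\mu)=\int\mu\log\mu,\\
\cE(\mu)=\cN(\mu)-H(\mu),\qquad \cV(\mu)=\int\mu\,\big(\log\mu-H(\mu)\big)^2 .
\end{gather*}
Let $L^\be_c$ denote the compactly supported functions in $L^\be$, and set
\begin{gather*}
\cE_*=\sup_{\cP}\cE,\qquad
\cR=\inf_{\nu\in L_c^\be,\ \int\nu=1}\Big\{\int\big(|k-k*\nu|^\be-|k|^\be\chi_{B_1}\big)+\|\nu\|_\be^\be\Big\},\\
\kappa=\frac{e^{1+\cE_*+\cR}}{q-1},\qquad b_*=\frac1{2q}\sup\{\cV(\mu):\cE(\mu)=\cE_*\}-\frac q2 .
\end{gather*}

\begin{theorem}\label{T2}
Let $K$ be regular homogeneous with $A_g=1$. Then $\cE_*$ is attained, and $\cE_*$, $\cR$, $b_*$ are finite. For $b\in\R$ and $M\ge1+2|b|$, let $S_{M,b}$ be the best constant in
\begin{equation}\label{cut}
\int_{\{|u|^\be\ge M\}}\frac{e^{|u|^\be}}{b+|u|^\be}\,dx\le S_{M,b}\,\|u\|_q^q,\qquad u\in\cU .
\end{equation}
\begin{enumerate}
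\item[(a)] $S_{M,b}\ge\kappa$, and $S_{M,b}\to\kappa$ as $M\to\infty$.
\item[(b)] If $b>b_*$, then for all large $M$ we have $S_{M,b}=\kappa$, and it is not attained.
\item[(c)] If $b<b_*$, then for all $M$ we have $S_{M,b}>\kappa$, and it is attained.
\end{enumerate}
\end{theorem}

For the full inequality, let $\lambda_b=1/(b\,(q-1)!)$ if $q$ is an integer, and $\lambda_b=0$ otherwise.

\begin{theorem}\label{T3}
Let $K$ be as in Theorem \ref{T2} and $b>0$. Then $S(b)\ge\kappa+\lambda_b$, with equality whenever $S(b)$ is not attained.
\begin{enumerate}
\item[(a)] If $q>3/2$ is not an integer, $S(b)$ is attained for every $b$.
\item[(b)] If $q\le3/2$, there is $b_c\in(0,\infty)$ such that $S(b)$ is attained for $b<b_c$ and is not attained for $b>b_c$.
\item[(c)] If $q\ge3$ is an integer, $S(b)$ is attained for $b>q$ and is not attained for small $b$.
\item[(d)] If $q=2$, $S(b)$ is not attained when $b$ is small or when $b$ is large.
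\end{enumerate}
In particular, \eqref{qin} has an extremal for every regular homogeneous kernel of order $\al$ if and only if $\al<2n/3$ and $n/\al\notin\mathbb N$.
\end{theorem}

For the fractional Laplacian the kernel is $c_\al|x|^{\al-n}$, and $b$ is the Adams exponent $\gamma_{n,\al}$, where
\[
c_\al=\frac{\Gamma(\frac{n-\al}2)}{2^\al\pi^{n/2}\Gamma(\frac\al2)},\qquad \gamma_{n,\al}=\frac{c_\al^{-\be}}{|B_1|}.
\]

\begin{cor}\label{C1}
If $0<\al<2n/3$ and $\al\ne n/2$, the best constant in
\[
\int_{\R^n}\frac{\exp_{\lceil q-2\rceil}[\gamma_{n,\al}|u|^\be]}{1+|u|^\be}\,dx\le C\|u\|_q^q,\qquad u\in W^{\al,q}(\R^n),\quad\|(-\Delta)^{\al/2}u\|_q\le1,
\]
is attained. Here $W^{\al,q}$ is the Bessel potential space.
\end{cor}

\begin{cor}\label{C2}
For the Riesz kernel with $\al=n/2$, and with $\psi=\Gamma'/\Gamma$,
\[
\kappa=\frac2{n!}\exp\Big[1+\frac n2\big(\psi(n)+\psi(1)\big)\Big],\qquad b_*=\frac{n^2}4\Big(\psi'\big(\tfrac n2\big)-\psi'(n)\Big)-1 .
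\]
\end{cor}

For $n=2$ this gives $\kappa=e^{2+2\psi(1)}$ and $b_*=0$, which are the first two orders found in [IMNS]. The threshold does not vanish in general: $b_*=\pi^2/12-1$ for $n=1$, and $b_*=4/9$ for $n=4$.

Some cases remain open. We do not decide $b=b_*$ in Theorem \ref{T2}, which [IMNS] settles in the plane, nor the values of $b$ omitted in Theorem \ref{T3}. In particular we do not decide Corollary \ref{C1} for the excluded orders. Since $f$ is unconstrained, Theorems \ref{T2} and \ref{T3} do not cover gradients of odd order when $q\ne2$.

The proofs work on the dual side and use no rearrangements. We split $u$ at a frequency that depends on the height, as in the refined Sobolev inequalities of G\'erard, Meyer and Oru [GMO]. Testing $u$ on two level sets at once then shows that the integral is carried by a bounded range of values of $|u|^\be$. On that range we use the duality between exponentials and entropy, as Beckner [B] and Carlen and Loss [CL] do; see [LS] for a recent entropy approach to Moser's inequality. The comparison with a concentration level goes back to Carleson and Chang [CC]. The competition between the peak and the small values of $u$ was identified in the plane in [IMNS].

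\section{Truncated kernels and duality}

We normalize $A=1$. The letters $C,c$ denote positive constants. We often use $(\be-1)(q-1)=1$ and $(n-\al)(\be-1)=\al$.

Call $u\in L^q_{\rm loc}$ a \emph{weak potential} of $f\in L^q$ if
\begin{equation}\label{weak}
\int u\zeta=\int f\cdot(k*\zeta)\qquad\text{for all }\zeta\in L^\be_c\text{ with }\int\zeta=0 .
\end{equation}
By (K1), $k*\zeta\in L^\be$. If $f$ has compact support, $Tf$ is a weak potential of $f$. Put
\[
k_R=k-k*\phi_R,\qquad Q_R(\mu)=\|k_R*\mu\|_\be^\be .
\]
If $\|f\|_q\le1$ and $\mu\in L^\be_c$, the choice $\zeta=\mu-\phi_R*\mu$ gives
\begin{equation}\label{dual}
\int u\mu\le Q_R(\mu)^{1/\be}+\int(\phi_R*u)\mu .
\end{equation}

\begin{lemma}\label{L1}
Let $\mu_1,\mu_2\in L^\be_c$ satisfy $\|\mu_i\|_1\le1$ and $\|\mu_i\|_\infty\le R^{-n}e^{s_i}$, where $s_i\ge0$. Let $d^n=R^ne^{-s}$ with $s\ge0$.
\begin{enumerate}
\item[(a)] $Q_R(\mu_1)\le s_1+C$. If $\|\mu_1\|_\infty\le R^{-n}e^{-s}$, then $Q_R(\mu_1)\le Ce^{-cs}$.
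\item[(b)] If $s_1\le s_2$ and $0\le\theta\le1$, then $Q_R\big((1-\theta)\mu_1+\theta\mu_2\big)\le s_1+\theta^\be(s_2-s_1)+C$.
\item[(c)] If $s\le\min\{s_1,s_2\}$ and the supports are at distance at least $2d$, then
\[Q_R\big(\tfrac12(\mu_1+\mu_2)\big)\le s+2^{-\be}(s_1+s_2-2s)+C.\]
\item[(d)] If $s\le s_1$ and $\int_{B(x,d)}|\mu_1|\le\frac12$ for all $x$, then $Q_R(\mu_1)\le s+2^{1-\be}(s_1-s)+C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (K1) and (K2) are invariant under $K\mapsto R^{n-\al}K(R\,\cdot)$, so we may take $R=1$. Write $h=k_1$ and $h_{r,r'}=h\chi_{\{r\le|x|<r'\}}$. By (K1),
\[|h|\le C|x|^{\al-n}\min\{1,|x|^{-1}\},\qquad |h-k|\le C.\]
Hence $\big||h|^\be-|k|^\be\big|\le C|x|^{-\al}$ on $B_1$, and (K2) gives, for $r\le r'\le1$,
\begin{equation}\label{ann}
\|h_{r,r'}\|_\be^\be\le n\log(r'/r)+C,\qquad \|h_{r,\infty}\|_\be^\be\le n\log(1/r)+C .
\end{equation}
We claim that if $\|\mu\|_1\le1$ and $|v|\le Cr^{\al-n}$, then
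\begin{equation}\label{orth}
\|h_{0,r}*\mu+v\|_\be^\be\le\|h_{0,r}*\mu\|_\be^\be+\|v\|_\be^\be+C .
\end{equation}
Indeed, $(y+z)^\be\le y^\be+z^\be+C(yz^{\be-1}+y^{\be-1}z)$ for $y,z\ge0$, and the last product can be omitted when $\be\le2$. Young's inequality gives $\int|h_{0,r}*\mu|\le Cr^\al$ and, when $\be>2$, $\int|h_{0,r}*\mu|^{\be-1}\le Cr^{n-\al}$. So the cross terms are bounded.

Let $r_i^n=e^{-s_i}$. Since $\|h_{0,r_i}\|_1\le Cr_i^\al$ and $\|\mu_i\|_\be\le r_i^{-\al}$, we have
\[
\|h_{0,r_i}*\mu_i\|_\be\le C,\qquad |h_{0,r_i}*\mu_i|\le Cr_i^{\al-n}.
\]
Together with \eqref{ann} and \eqref{orth}, this proves the first part of (a), and also
\begin{equation}\label{near}
\|h_{0,r}*\mu_i\|_\be^\be\le n\log(r/r_i)+C,\qquad r_i\le r\le1 .
\end{equation}
The second part of (a) follows from Young's inequality, because $h\in L^\sigma$ for some $\sigma\in(1,\be)$.

For (b), let $\mu=(1-\theta)\mu_1+\theta\mu_2$ and write
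\[h*\mu=\theta h_{0,r_1}*\mu_2+v,\qquad v=(1-\theta)h_{0,r_1}*\mu_1+h_{r_1,\infty}*\mu.\]
Then $|v|\le Cr_1^{\al-n}$, and $\|v\|_\be^\be\le s_1+C$ by \eqref{orth}. Now apply \eqref{orth} and \eqref{near}.

For (c), cut $h$ at radius $d$. The functions $h_{0,d}*\mu_i$ are disjointly supported, so \eqref{ann}--\eqref{near} give the result. For (d), cut $h$ at $r_1$ and $d$. By H\"older's inequality the middle piece satisfies $|h_{r_1,d}*\mu_1|^\be\le2^{1-\be}|h_{r_1,d}|^\be*|\mu_1|$, and we conclude in the same way.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $u$ be a weak potential of $f$, with $\|f\|_q\le1$. Let $m>0$ satisfy $[u]_p^p\le C_0m$, for a fixed constant $C_0$. Throughout the paper we write
\[
U=|u|^\be,\qquad E_t=\{U\ge t\},\qquad \mu_E=|E|^{-1}\chi_E\operatorname{sgn}u .
\]
For $t\ge1$ define the deficit $\delta(t)$ by $|E_t|=m\,t^{p/q}e^{-t-\delta(t)}$. For $t_1\le t_2$ put
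\[
\omega(t_1,t_2)=\omega(t_2,t_1)=t_1\big((t_2/t_1)^{1/q}-1\big).
\]
For $1\le t_1\le t_2$ we have $\omega\ge c(t_2-t_1)^{1/q}-C$. If also $t_2\le4t_1$, then $\omega\ge c(t_2-t_1)$.

\begin{prop}\label{P1}
We have $\delta\ge-C$. For $1\le t_1\le t_2$,
\begin{align}
\delta(t_1)+\delta(t_2)&\ge c\,\omega(t_1,t_2)-C,\label{two}\\
\delta(t_2)&\ge\be(t_2-t_1)-C\big(1+\delta(t_1)^+\big)\qquad\text{if }t_2\le2t_1 .\label{up}
\end{align}
\end{prop}

\begin{proof}
We may treat the level sets as bounded, by intersecting them with a large ball and passing to the limit. We may also assume that they have positive measure. Define $R_t$ by $R_t^n=2^pC_0m\,t^{p/q}$, so that $|\phi_{R_t}*u|\le\frac12t^{-1/q}$. Testing \eqref{dual} with $\mu_{E_t}$ gives
\[
Q_{R_t}(\mu_{E_t})\ge t\big(1-\tfrac1{2t}\big)^\be\ge\max\{t-\be/2,\,2^{-\be}\}.
\]
The two parts of Lemma \ref{L1}(a) now give $\log(R_t^n/|E_t|)\ge t-C$, that is, $\delta(t)\ge-C$.

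Next take $R=R_{t_2}$ and $s_i=\log^+(R^n/|E_{t_i}|)$. Then $s_1\le s_2$, and
\[
s_1=t_1+\delta(t_1)+\tfrac pq\log(t_2/t_1)+O(1),\qquad s_2=t_2+\delta(t_2)+O(1).
\]
Test \eqref{dual} with $(1-\theta)\mu_{E_{t_1}}+\theta\mu_{E_{t_2}}$. With $y=t_1^{1/\be}$ and $z=t_2^{1/\be}$, Lemma \ref{L1}(b) gives
\begin{equation}\label{mix}
\big((1-\theta)y+\theta z\big)^\be\le(1-\theta^\be)s_1+\theta^\be s_2+C .
\end{equation}
Differentiation in $z$ shows that
\[
(y+z)^\be-(2^\be-1)y^\be-z^\be\ge cy(z^{\be-1}-y^{\be-1})=c\,\omega(t_1,t_2).
\]
So the choice $\theta=\frac12$ gives \eqref{two} with an extra term $-C\log(t_2/t_1)$. This term is absorbed by $\omega$, since $t_1\ge1$.

If $t_2\le2t_1$, the left side of \eqref{mix} is at least $t_1+c\theta(t_2-t_1)$. Therefore
\[\delta(t_2)\ge(c\theta^{1-\be}-1)(t_2-t_1)-\theta^{-\be}\big(\delta(t_1)^++C\big).\]
A small fixed $\theta$ gives \eqref{up}.
\end{proof}

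Assume $|E_1|>0$, since otherwise there is nothing to prove. Choose $L\ge1$ with $\delta(L)\le\inf\delta+1$, and call it the \emph{level} of $u$. By \eqref{two},
\begin{equation}\label{level}
\delta(t)\ge\tfrac12\delta(L)+c\,\omega(t,L)-C,\qquad t\ge1 .
\end{equation}
The integral of $e^UU^{-p/q}$ over $\{j\le U<j+1\}$ is at most $Cme^{-\delta(j)}$. Summing over $j$, we get for $s\ge0$
\begin{align}
\int_{\{U\ge1,\ |U-L|\ge s\}}e^UU^{-p/q}&\le Cm\exp\big[-\tfrac12\delta(L)-cs^{1/q}\big],\label{tail1}\\
\int_{\{U\ge1,\ s\le|U-L|\le L/2\}}e^UU^{-p/q}&\le Cme^{-cs}.\label{tail2}
\end{align}
Taking $s=0$ and $m=[u]_p^p$ in \eqref{tail1} proves Theorem \ref{T1}, for all weak potentials.\qed

\section{The renormalized energy}

From now on $K$ is regular homogeneous and $A_g=1$. We choose $\phi$ supported in $\{2<|x|<3\}$, with vanishing moments of orders $1,\dots,n-1$. Taylor's formula gives $k_1=O(|x|^{\al-2n})$ at infinity. Hence
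\begin{equation}\label{kint}
k_1\in L^\sigma\quad(1\le\sigma<\be),\qquad \|k_R\|_1=CR^\al .
\end{equation}
For $\mu\in L^\be_c$ with $\int\mu=1$ define
\[
\cW(\mu)=\inf\Big\{\|k*(\mu-\nu)\|_\be^\be+\|\nu\|_\be^\be:\ \nu\in L^\be_c,\ \int\nu=1\Big\}.
\]

\begin{lemma}\label{L2}
The set $\cG$ consists of all pairs $(f,u)\in L^q\times L^q$ satisfying \eqref{weak}. For such pairs $\|u-\phi_R*u\|_q\le CR^\al\|f\|_q$, and
\begin{equation}\label{HB}
\int u\mu\le\cW(\mu)^{1/\be}\big(\|f\|_q^q+\|u\|_q^q\big)^{1/q}.
\end{equation}
For each $\mu$, equality holds for some pair with $\|f\|_q=1$.
\end{lemma}

\begin{proof}
Condition \eqref{weak} is closed, so it holds on $\cG$. Conversely, it implies $u-\phi_R*u=K_R*f$, where $K_R(x)=k_R(-x)$. This gives the stated bound. If $f_i\to f$ in $L^q$ and $f_i$ has compact support, then $T(f_i-\phi_R*f_i)=K_R*f_i\to K_R*f$. Thus $(f-\phi_R*f,\,u-\phi_R*u)\in\cG$. Letting $R\to\infty$ gives $(f,u)\in\cG$.

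In $L^\be\oplus L^\be$, the number $\cW(\mu)^{1/\be}$ is the distance from $(k*(\mu-\phi),\phi)$ to the subspace $\{(k*\zeta,-\zeta):\zeta\in L_c^\be,\ \int\zeta=0\}$. The annihilator of this subspace is $\cG$, so the Hahn--Banach theorem gives \eqref{HB} and a nonzero pair with equality. That pair has $f\ne0$, since otherwise $u$ would be a constant in $L^q$.
\end{proof}

The set $\cG$ and the norm $\|f\|_q$ are invariant under translations and under the dilations $(f,u)\mapsto(s^{-\al}f(\cdot/s),u(\cdot/s))$. Replacing $\mu$ by $s^{-n}\mu(\cdot/s)$ subtracts $n\log s$ from both $\cN$ and $H$, and leaves $\cV$ unchanged.

Call a subset of $\cP$ \emph{bounded} if, for fixed $C$ and $\ep>0$, its elements satisfy $\|\mu\|_\be\le C$ and $\int_{B_\La^c}\mu\le C\La^{-\ep}$ for all $\La\ge1$. Let $\mu^\La$ be the restriction of $\mu$ to $B_\La$, normalized to have mass one.

\begin{lemma}\label{L3}
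On a bounded subset of $\cP$, the functionals $\cN$, $H$, $\cV$ are bounded, and as $\La\to\infty$
\[
\cN(\mu^\La)=\cN(\mu)+O(\La^{-c}),\qquad H(\mu^\La)=H(\mu)+O(\La^{-c}).
\]
If $(\mu_i)$ is bounded in $\cP$ and $\cE(\mu_i)\to\cE_*$, then a subsequence converges in $L^1$ to some $\mu\in\cP$ with $\cE(\mu)=\cE_*$, and $\cV(\mu_i)\to\cV(\mu)$ along it.
\end{lemma}

\begin{proof}
Let $\La\ge4$. Cutting $k$ at the radii $1/\La$ and $\La$ gives
\begin{equation}\label{aux}
\|k*\zeta\|_{L^\be(B_{2\La})}\le C\La^{-\al}\|\zeta\|_\be+C\|\zeta\|_1\log\La .
\end{equation}
Let $\mu'=\mu\chi_{B_{\sqrt\La}}$. For $|x|\ge\La$ we have $|k*\mu'-k|\le C\La^{-c}|x|^{\al-n}$. Applying \eqref{aux} to $\mu-\mu'$, we get $\|k*\mu-k\|_{L^\be(B_{2\La}\setminus B_\La)}\le C\La^{-c}$. Also $s(1+\log^2s)\le C(s^{1-\theta}+s^{1+\theta})$ for any small $\theta>0$. H\"older's inequality on dyadic annuli now gives
\begin{equation}\label{tails}
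\int_{B_\La^c}\Big(\big||k*\mu|^\be-|k|^\be\big|+\mu(1+\log^2\mu)\Big)\le C\La^{-c}.
\end{equation}
The first assertions follow from \eqref{tails}, and from \eqref{aux} applied to $\mu$ and to $\mu-\mu^\La$.

For the last one, pass to a weak limit $\mu$ in $L^\be$. By tightness $\mu\in\cP$. The part of $k$ near $0$ is small in $L^1$, the part near infinity is small in $L^\infty$, and the remaining part acts compactly into $L^\be_{\rm loc}$. So $k*\mu_i\to k*\mu$ in $L^\be_{\rm loc}$. By \eqref{tails}, $\cN(\mu_i)\to\cN(\mu)$, and $H$ is weakly lower semicontinuous on bounded subsets of $\cP$. Hence $\cE(\mu)=\cE_*$ and $H(\mu_i)\to H(\mu)$. Pinsker's inequality gives
\[
\tfrac14\|\mu_i-\mu\|_1^2\le H(\mu_i)+H(\mu)-2H\big(\tfrac12(\mu_i+\mu)\big),
\]
and the right side tends to $0$ by lower semicontinuity. Vitali's theorem and \eqref{tails} then give $\cV(\mu_i)\to\cV(\mu)$.
\end{proof}

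\begin{lemma}\label{L4}
The constant $\cR$ is finite. Uniformly over all $\mu\in\cP$ supported in $B_r$, with $r\le\frac14$,
\[
\cW(\mu)=\cN(\mu)+\cR+O(r^c).
\]
\end{lemma}

\begin{proof}
Let $v$ stand for either $k*\mu$ or $k$. For $\nu\in L_c^\be$ with $\int\nu=1$, write $h=k*\nu$ and
\[
\cR_v(\nu)=\int_{B_1}\big(|v-h|^\be-|v|^\be\big)+\int_{B_1^c}|v-h|^\be+\|\nu\|_\be^\be .
\]
For $|x|\ge2r$ we have $|k*\mu-k|\le Cr|x|^{\al-n-1}$. Hence $\cW(\mu)=\cN(\mu)+\inf\cR_{k*\mu}+O(r)$, while $\cR=\inf\cR_k$. We compare the two infima.

Put $X=\|\nu\|_\be+\|k-h\|_{L^\be(B_1^c)}$. We have $h=k_1*\nu+\phi*h$, and on $B_1$ the last term involves only the values of $h$ in $B_4\setminus B_1$. By \eqref{kint} and Young's inequality, $\|h\|_{L^\sigma(B_1)}\le C(1+X)$ for some $\sigma>\be$. Moreover $v$ is uniformly bounded in $L^\tau(B_1)$ for each $\tau<\be$. So, by H\"older's inequality,
\begin{equation}\label{loc}
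\int_{B_s}|h||v|^{\be-1}\le Cs^c(1+X),\qquad\int_{B_s}|h|^\be\le Cs^c(1+X)^\be,\qquad s\le1 .
\end{equation}
Since $|v-h|^\be-|v|^\be\ge-\be|v|^{\be-1}|h|$, it follows that $\cR_v(\nu)\ge cX^\be-C$. Also $\cR_v(\phi)\le C$. Thus both infima are finite and may be restricted to $X\le C$.

For such $\nu$, the ball $B_{\sqrt r}$ contributes $O(r^c)$ to both functionals, by \eqref{loc}. Outside this ball, $k*\mu-k$ has $L^\be$ norm $O(\sqrt r)$. The $L^\be$ norms of $k-h$ on $B^c_{\sqrt r}$, and of $k$ on $B_1\setminus B_{\sqrt r}$, are $O(\log\frac1r)$. Therefore $\cR_{k*\mu}(\nu)-\cR_k(\nu)=O(r^c)$.
\end{proof}

\section{The structure of concentrating potentials}

For $u\in\cU$ we use Section 3 with $p=q$ and $m=\|u\|_q^q$. The deficit and the level are then dilation invariant. For $M\ge1+2|b|$ set
\[
I_{M,b}(u)=\frac1{\|u\|_q^q}\int_{\{U\ge M\}}\frac{e^U}{U+b}\,dx .
\]
Note that $I_{M,b}\le2I_{M,0}\le C$. Call $u$ \emph{$\eta$-large} if $I_{1,0}(u)\ge\eta$. By \eqref{tail1},
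\begin{equation}\label{large}
I_{M,0}(u)\ge\eta\quad\Longrightarrow\quad\delta(L)\le C_\eta\ \text{ and }\ L\ge M-C_\eta .
\end{equation}

\begin{prop}\label{P2}
Let $u\in\cU$ be $\eta$-large, with level $L\ge L_0(\eta)$, and let $\rho=e^{-L/n}$. After a dilation, a translation and possibly a change of sign, we have $\|u\|_q^q=(q-1)/L$, and the set
\[
\Omega=\{x\in B_{\sqrt\rho}:\ u>0,\ |U-L|\le L/10\}
\]
satisfies, for $s\ge0$ and $\La\ge1$,
\begin{gather}
\int_{E_1\setminus\Omega}\frac{e^U}U\le Ce^{-cL^{1/q}}\|u\|_q^q,\qquad\int_\Omega e^{\be(U-L)}\le C\rho^n,\label{s1}\\
\int_{\Omega\cap\{|U-L|\ge s\}}e^{U-L}\le C\rho^ne^{-cs},\qquad\int_{\Omega\setminus B_{\La\rho}}e^{U-L}\le C\rho^n\La^{-c}.\label{s2}
\end{gather}
Moreover, for each $j\ge q-1$,
\begin{equation}\label{s3}
\int_{\{U<1\}}U^j\asymp\int_{\R^n}U^j\asymp L^{1-\frac j{q-1}}\,\|u\|_q^q .
\end{equation}
The constants depend only on $K$, $\eta$ and $j$.
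\end{prop}

\begin{proof}
Dilate so that $\|u\|_q^q=(q-1)/L$. Then $|E_L|\asymp\rho^n$ by \eqref{large}, and $|\phi*u|\le CL^{-1/q}$. So \eqref{dual} gives
\begin{equation}\label{test}
y\le Q_1(\mu)+C\qquad\text{if }\ \|\mu\|_1\le1,\quad\int u\mu\ge y^{1/\be},\quad1\le y\le2L .
\end{equation}
The second bound in \eqref{s1} follows from \eqref{up} with $t_1=L$. The first bound in \eqref{s2} follows from \eqref{tail2}.

\smallskip\noindent\emph{Step 1: the center.}
Take a bounded set $E'\subset E_L$ with $|E'|\asymp\rho^n$. If every ball of radius $\La\rho$ contains at most half of $E'$, then \eqref{test} and Lemma \ref{L1}(d) give
\[L\le L-(1-2^{1-\be})n\log\La+C.\]
This is false when $\La$ is a large constant. So, after a translation and a change of sign, there is $E\subset B_{C\rho}$ with $|E|\asymp\rho^n$ and $u\ge L^{1/\be}$ on $E$.

\smallskip\noindent\emph{Step 2: decay away from the center.}
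Let $\La_0\le\La\le\rho^{-1/2}$, with $\La_0$ a large constant. Let $Y$ be a bounded subset of $\{|x|\ge\La\rho,\ |U-L|\le\ep\log\La\}$ with positive measure. Apply \eqref{test} and Lemma \ref{L1}(c) to $\frac12(\mu_E+\mu_Y)$, with
\[
d=\La\rho/4,\quad s=L-n\log(\La/4),\quad s_1=L+O(1),\quad s_2=\max\{s,\log(1/|Y|)\}.
\]
We obtain
\[
2^{-\be}(s_2-L)\ge\big((1-2^{1-\be})n-\ep\big)\log\La-C .
\]
Thus $|Y|\le C\rho^n\La^{-c}$, with $c$ independent of small $\ep$. Fix $\ep<c$. On $Y$ we have $e^{U-L}\le\La^\ep$. Using \eqref{tail2} where $|U-L|>\ep\log\La$, we get
\begin{equation}\label{space}
\int_{\{|x|\ge\La\rho,\ |U-L|\le L/10\}}e^{U-L}\le C\rho^n\La^{-c},\qquad1\le\La\le\rho^{-1/2},
\end{equation}
with a new $c$. This completes \eqref{s2}.

\smallskip\noindent\emph{Step 3: the sign.}
Let $R=\sqrt\rho$ and $Y=\{x\in B_R:u<0,\ |U-L|\le L/10\}$, and suppose $|Y|>0$. The function $\zeta=\frac12(\mu_E+\mu_Y)$ has mean zero. So does $\phi_R*\zeta$, which is supported in $B_{4R}$ and bounded by $CR^{-n}$. Hence $\|k*\phi_R*\zeta\|_\be\le C$, and \eqref{weak} gives
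\[(0.9L)^{1/\be}\le Q_R(\zeta)^{1/\be}+C.\]
By Lemma \ref{L1}(a), $\min\{|E|,|Y|\}\le R^ne^{-0.8L}$ for large $L$. So $|Y|\le e^{-1.3L}$ and $\int_Ye^U\le e^{-0.2L}$. Together with \eqref{tail1}, and \eqref{space} for $\La=\rho^{-1/2}$, this completes \eqref{s1}.

\smallskip\noindent\emph{Step 4: Lebesgue norms.}
We show that $\|u\|_r\asymp L^{-1/q}$ for $q<r<\infty$. Let $\zeta\in L^\be_c$ with $\|\zeta\|_{r'}\le1$, and take $\sigma>\be$ close to $\be$. By \eqref{kint} and Young's inequality,
\[
\|k_1*\zeta\|_\be+\|k_1*\zeta\|_\sigma\le C,\qquad\|k_1*\mu_E\|_{(\be-1)\sigma'}\le C .
\]
Since $|y+z|^\be\le|y|^\be+C|y|^{\be-1}|z|+C|z|^\be$, it follows that $Q_1(\mu_E+\zeta)\le L+C$. Now \eqref{dual} gives
\[
L^{1/\be}+\int u\zeta\le(L+C)^{1/\be}+\|\phi*u\|_\infty+\|\phi*u\|_r\le L^{1/\be}+CL^{-1/q}.
\]
This is the upper bound. For the lower bound, fix $R$ so small that Lemma \ref{L1}(a) gives $Q_R(\mu_E)\le L-1$. Then \eqref{dual} yields
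\[C_R\|u\|_r\ge\|\phi_R*u\|_\infty\ge L^{1/\be}-(L-1)^{1/\be}\ge cL^{-1/q}.\]
Taking $r=j\be$, and using $\int_{E_1}|u|^r\le\|u\|_{2r}^{2r}$, we obtain \eqref{s3}.
\end{proof}

\section{Second order expansions}

Fix $b\in\R$. For large $v$ put $\Phi(v)=v^\be-\log(v^\be+b)$; this function is increasing and convex there. Suppose that
\[
W=L+O(1),\qquad a=\frac{q-1}{L+O(1)},\qquad v^\be=W(1+a)^{\be-1}.
\]
Then
\begin{equation}\label{calc}
\Phi(v)-\log a=W+1-\log(q-1)-\frac{q/2+b}L+O(L^{-2}).
\end{equation}
To check this we may assume $a=(q-1)/L$, since changing $L$ by $O(1)$ changes $1/L$ by $O(L^{-2})$. Then, up to $O(L^{-2})$,
\[
v^\be=W+1+\frac{W-L}L+\frac{2-q}{2L},\qquad\log(v^\be+b)=\log L+\frac{W-L+1+b}L ,
\]
and \eqref{calc} follows. We write $c_0=\cR+1-\log(q-1)$, so that $\log\kappa=\cE_*+c_0$.

\begin{prop}\label{P3}
Let $u\in\cU$ be $\eta$-large, with level $L\ge L_0(\eta,b)$. There is $\mu$, in a bounded subset of $\cP$ depending only on $K,\eta,b$, such that for all $M\ge1+2|b|$
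\begin{equation}\label{upper}
\log I_{M,b}(u)\le\cE(\mu)+c_0+\frac1L\Big(\frac{\cV(\mu)}{2q}-\frac q2-b\Big)+\frac C{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Normalize $u$ as in Proposition \ref{P2}, and let
\[
a=\|u\|_q^q,\qquad Z=\int_\Omega e^{\Phi(u)},\qquad\nu=Z^{-1}e^{\Phi(u)}\chi_\Omega,\qquad\mu(y)=\rho^n\nu(\rho y).
\]
By \eqref{s1} and $\eta$-largeness, $Z\asymp1/L$ and $I_{M,b}(u)\le(1+CL^{-2})Z/a$. In particular $\rho^n\nu\asymp e^{U-L}$ on $\Omega$. By \eqref{s1} and \eqref{s2}, $\mu$ lies in a bounded subset of $\cP$, and all moments of $U-L$ under $\nu$ are bounded. By the definition of $\nu$,
\begin{equation}\label{gibbs}
\log Z=\int\Phi(u)\nu-H(\nu),\qquad H(\nu)=L+H(\mu).
\end{equation}
Let $\bar u=\int u\nu$, so that $\bar u^\be=L+O(1)$. For $v$ between $\bar u$ and $u(x)$, with $x\in\Omega$,
\begin{equation}\label{der}
\Phi'(v)=\be L^{1/q}(1+e_1),\qquad\Phi''(v)=\be(\be-1)L^{1-2/\be}(1+e_2),
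\end{equation}
where $|e_i|\le C(1+|U(x)-L|)/L$. Since $\log\nu=\Phi(u)-\log Z$ on $\Omega$, the first formula gives
\[\cV(\mu)=\be^2L^{2/q}\int(u-\bar u)^2\nu+O(1/L).\]
The second formula and Taylor's theorem then give
\begin{equation}\label{gap}
\int\Phi(u)\nu=\Phi(\bar u)+\frac{\cV(\mu)}{2qL}+O(L^{-2}).
\end{equation}
Finally, $\bar u^\be\le\cW(\nu)(1+a)^{\be-1}$ by \eqref{HB}, and $\cW(\nu)=L+\cN(\mu)+\cR+O(\rho^c)$ by Lemma \ref{L4}. Combining \eqref{calc}, \eqref{gibbs} and \eqref{gap} proves \eqref{upper}.
\end{proof}

In particular, for $\eta$-large $u$ with large level $L$,
\begin{equation}\label{rough}
\log I_{M,b}(u)\le\cE_*+c_0+C/L .
\end{equation}

\begin{prop}\label{P4}
The supremum $\cE_*$ is finite and attained. Let $\mu$ be a maximizer and fix $M\ge1+2|b|$. There are $\kappa/4$-large functions $u_i\in\cU$, with levels $L_i\to\infty$, such that
\begin{equation}\label{lower}
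\log I_{M,b}(u_i)\ge\log\kappa+\frac1{L_i}\Big(\frac{\cV(\mu)}{2q}-\frac q2-b+o(1)\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: test functions.} First let $\mu\in\cP$ be arbitrary; the error terms may depend on $\mu$. For a large parameter $L$ set
\[
\rho=e^{-L/n},\qquad\La=\rho^{-1/2},\qquad\mu_L=\rho^{-n}\mu^\La(\cdot/\rho).
\]
Then $\mu_L$ is supported in $B_{\sqrt\rho}$. By Lemmas \ref{L3} and \ref{L4},
\[
W:=\cW(\mu_L)=L+\cN(\mu)+\cR+O(\rho^c),\qquad H(\mu_L)=L+H(\mu)+O(\rho^c).
\]
Choose a pair $(f,u)$ with $\|f\|_q=1$ that gives equality in \eqref{HB} for $\mu_L$. With $a=\|u\|_q^q$ and $\bar u=\int u\mu_L$, we have $\bar u^\be=W(1+a)^{\be-1}$.

To find $a$, dilate both the pair and $\mu_L$ by the factor $s^{1/n}$, where $\frac12\le s\le2$. Then \eqref{HB} and Lemma \ref{L4} show that the function
\[
\xi(s)=\log(W-\log s)+(\be-1)\log(1+sa)
\]
satisfies $\xi(s)\ge\xi(1)-C\rho^c$. Since $\xi''$ is bounded independently of $a$ and $L$, we get $\xi'(1)=O(\rho^{c/2})$. This says that $a/(1+a)=(q-1)/W+O(\rho^{c/2})$. Hence $a=(q-1)/(L+O(1))$, and \eqref{calc} applies.

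Fix a large $v_0\ge M^{1/\be}$, and redefine $\Phi$ on $(-\infty,v_0]$ as its tangent line at $v_0$. Then $\Phi$ is increasing and convex on $\R$. Put
\begin{gather*}
Z=\int_{B_{\sqrt\rho}}e^{\Phi(u)},\qquad\nu=Z^{-1}e^{\Phi(u)}\chi_{B_{\sqrt\rho}},\qquad D=\int\mu_L\log\frac{\mu_L}\nu,\\
J=\int\big[\Phi(u)-\Phi(\bar u)-\Phi'(\bar u)(u-\bar u)\big]\mu_L .
\end{gather*}
These quantities are finite by Theorem \ref{T1}, and $D,J\ge0$. We have the identity
\begin{equation}\label{ident}
\log Z=\Phi(\bar u)-H(\mu_L)+J+D .
\end{equation}
Also $aI_{M,b}(u)\ge Z-C\rho^{n/2}$. So \eqref{calc} gives
\begin{equation}\label{low1}
\log I_{M,b}(u)\ge\cE(\mu)+c_0-\frac{q/2+b}L+J+D-O(L^{-2}).
\end{equation}
Since $I_{M,b}$ is bounded, $\cE_*<\infty$. Moreover $Z\ge c/L$, while the set $\{U\le L/3\}$ contributes only $O(e^{-L/6})$ to $Z$. By \eqref{large}, the level of $u$ is at least $L/4$ when $L$ is large.

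\smallskip\noindent\emph{Step 2: existence of a maximizer.}
Apply Step 1 to a maximizing sequence for $\cE$, choosing $L$ large enough for each term. We get $\kappa/4$-large functions whose levels tend to infinity and for which $\liminf I_{M,b}\ge\kappa$. Proposition \ref{P3} turns them into a \emph{bounded} maximizing sequence in $\cP$. Lemma \ref{L3} then provides a maximizer.

\smallskip\noindent\emph{Step 3: the variance term.}
Now let $\mu$ be any maximizer. Comparing \eqref{low1} with \eqref{rough} gives $J+D=O(1/L)$. By Pinsker's inequality, $\rho^n\nu(\rho\,\cdot)\to\mu$ in $L^1$, and so almost everywhere along a sequence $L\to\infty$. By \eqref{ident}, this means that
\begin{equation}\label{profile}
\Phi(u(\rho y))-\Phi(\bar u)\longrightarrow\log\mu(y)-H(\mu)\qquad\text{for a.e. $y$ with }\mu(y)>0 .
\end{equation}
For such $y$ we have $U(\rho y)=L+O(1)$. By \eqref{der}, $L$ times the bracket in the definition of $J$, evaluated at $\rho y$, tends to $(\log\mu(y)-H(\mu))^2/(2q)$. Fatou's lemma gives
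\[\liminf LJ\ge\cV(\mu)/(2q).\]
Finally, \eqref{profile} gives $|E_{L-C}|\ge c\rho^n$, and so $\delta(L-C)\le C$. By \eqref{level}, the level of $u$ is $L+O(1)$. Now \eqref{lower} follows from \eqref{low1}.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We need a compactness statement, proved by Lions' method [L].

\begin{lemma}\label{L5}
Let $G:[0,\infty)\to\R$ be upper semicontinuous and locally bounded. Assume that $G(t)=o(t^{q-1})$ as $t\to0$, and that $te^{-t}G(t)\to1$ as $t\to\infty$. Then
\[
S_G:=\sup_{u\in\cU}\|u\|_q^{-q}\int G(U)
\]
satisfies $\kappa\le S_G<\infty$. If $S_G>\kappa$, it is attained.
\end{lemma}

\begin{proof}
Finiteness follows from Theorem \ref{T1}. Suppose that $u_i$ are $\eta$-large and that their levels tend to infinity. On any interval $[0,M]$ we have $|G(t)|\le\ep t^{q-1}+C_{\ep,M}t^q$. So \eqref{s3} and \eqref{tail1} give
\begin{equation}\label{conc}
\|u_i\|_q^{-q}\int G(U_i)=I_{1,0}(u_i)+o(1).
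\end{equation}
Proposition \ref{P4} now shows that $S_G\ge\kappa$.

Assume $S_G>\kappa$, and take a maximizing sequence $(f_i,u_i)$ with $\|u_i\|_q=1$. By \eqref{large}, \eqref{rough} and \eqref{conc}, no subsequence can satisfy $I_{M_i,0}(u_i)\ge\eta>0$ with $M_i\to\infty$. Hence
\begin{equation}\label{ui}
\lim_{M\to\infty}\sup_i\int_{\{U_i\ge M\}}|G(U_i)|=0 .
\end{equation}
Given $\ep>0$, choose $\theta>0$ so that $|G(v^\be)|\le\ep v^q$ for $0\le v\le2\theta$. By Lemma \ref{L2} and \eqref{ui}, we can fix $R<1/6$ so that the integral of $|G(U_i)|$ over $\{|u_i-\phi_R*u_i|>\theta\}$ is at most $\ep$. At each point $x$ where $|\phi_R*u_i(x)|>\theta$, we have $\int_{B(x,1/2)}|u_i|^q\ge c(\theta,R)$. So these points are covered by a bounded number of unit balls. Outside those balls the integral of $|G(U_i)|$ is at most $2\ep$.

Do this for $\ep=1,\frac12,\frac13,\dots$. Pass to a diagonal subsequence, and group together the centers that stay at bounded distance. We obtain at most countably many mutually diverging sequences $(x_i^l)_i$ with the following property. For each $\ep>0$, if $N$ and $r$ are large enough, then
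\[
\limsup_i\int_{\R^n\setminus\bigcup_{l\le N}B(x_i^l,r)}|G(U_i)|\le\ep .
\]
We may assume that $(f_i,u_i)(\cdot+x_i^l)$ converges weakly to some $(f^l,u^l)\in\cG$. Then $\|f^l\|_q\le1$ and $\sum_l\|u^l\|_q^q\le1$. By Lemma \ref{L2}, we may also assume that $u_i(\cdot+x_i^l)\to u^l$ in $L^q_{\rm loc}$ and almost everywhere. Upper semicontinuity and \eqref{ui} give
\[
S_G\le\sum_l\int G(|u^l|^\be)\le S_G\sum_l\|u^l\|_q^q\le S_G .
\]
So some $u^l$ is nonzero, and every nonzero $u^l$ is a maximizer.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T2}.}
The assertions about $\cR$ and $\cE_*$ are in Lemma \ref{L4} and Proposition \ref{P4}. Compare \eqref{lower} with \eqref{rough}, taking $\eta=\kappa/4$. This bounds $\cV$ uniformly on the set of maximizers, so $b_*$ is finite.

(a) Proposition \ref{P4} gives $S_{M,b}\ge\kappa$. By \eqref{large} and \eqref{rough}, $S_{M,b}\le\kappa+C/M$ for large $M$.

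(b) Suppose that $I_{M_i,b}(u_i)\ge\kappa$ for some $u_i\in\cU$ and $M_i\to\infty$. By \eqref{large}, the levels $L_i$ tend to infinity. Proposition \ref{P3} gives a bounded sequence $(\mu_i)$ in $\cP$ with
\[
0\le\cE_*-\cE(\mu_i)\le\frac1{L_i}\Big(\frac{\cV(\mu_i)}{2q}-\frac q2-b+o(1)\Big).
\]
Thus $(\mu_i)$ is maximizing, and Lemma \ref{L3} gives $b\le b_*$. So if $b>b_*$ and $M$ is large, then $I_{M,b}(u)<\kappa$ for all $u\in\cU$.

(c) Choose a maximizer $\mu$ with $\cV(\mu)/(2q)-q/2>b$. Then \eqref{lower} gives $S_{M,b}>\kappa$. Apply Lemma \ref{L5} to $G(t)=\chi_{[M,\infty)}(t)\,e^t/(t+b)$.\qed

\section{Proof of Theorem \ref{T3}}

Let $G(t)=F_b(t)-\lambda_bt^{q-1}$. Then $S(b)=\lambda_b+S_G$, and Lemma \ref{L5} gives the first assertion. Put $j=\lceil q-1\rceil$ if $q\notin\mathbb N$, and $j=q$ if $q\in\mathbb N$. In the second case
\begin{equation}\label{Gint}
G(t)=\frac{\exp_{q-1}(t)-\lambda_bt^q}{b+t}.
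\end{equation}
In both cases $G(t)=O(t^j)$ at $0$. By \eqref{s3}, the small values of $u$ then contribute at order $L^{1-j/(q-1)}$. This must be compared with the terms of order $1/L$ in Section 6.

\medskip\noindent\emph{Existence in (a) and (c).}
Here $j<2(q-1)$. Moreover $G\ge0$, and $G(t)\ge ct^j$ on $[0,1]$. For integer $q$ this follows from \eqref{Gint}, because $b>q$ means $\lambda_b<1/q!$. For $t\ge M$, with $M$ large, we also have $G(t)\ge e^t/(t+b+1)$. Take the functions of Proposition \ref{P4}, with $b+1$ in place of $b$. By \eqref{s3},
\[
S_G\ge\kappa-\frac C{L_i}+cL_i^{1-\frac j{q-1}}>\kappa
\]
for large $i$. Lemma \ref{L5} gives a maximizer.

\medskip
For nonexistence it suffices to show that no $u\in\cU$ satisfies
\begin{equation}\label{contra}
\int G(U)\ge\kappa\|u\|_q^q .
\end{equation}
We use \eqref{rough} only for $I_{1,0}$, so all constants below are independent of $b$.

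\medskip\noindent\emph{Nonexistence for integer $q\ge2$ and small $b$.}
We always have $G(t)\le e^t/t$. Fix a large $M$. If $b$ is small, \eqref{Gint} gives $G\le0$ on $[0,M]$, and $G(t)\le-\lambda_bt^q/4$ on $[0,1]$. So \eqref{contra} implies $I_{M,0}(u)\ge\kappa$, and hence $L\ge M-C$. By \eqref{rough} and \eqref{s3},
\[
\|u\|_q^{-q}\int G(U)\le\kappa+\frac CL-c\lambda_bL^{-\frac1{q-1}}.
\]
Since $q\ge2$ and $\lambda_b\to\infty$ as $b\to0$, this contradicts \eqref{contra} for small $b$.

\medskip\noindent\emph{Nonexistence for $q\le3/2$ or $q=2$, and large $b$.}
Here $j\ge2(q-1)$. We have $G(t)\le Ct^j/b$ on $[0,1]$, and $G(t)\le e^t/(t+b)$ everywhere. By Theorem \ref{T1}, the set $\{U<M\}$ contributes at most $CM\|u\|_q^q/b$ to $\int G(U)$, for any $M\ge1$. So \eqref{contra} implies $I_{M,0}(u)\ge\kappa/2$ with $M=cb$. Hence $L\ge cb/2$ for large $b$. On $\Omega$ we then have
\[
\frac U{U+b}\le1-\frac b{2L+b}\le1-\frac{c'b}L .
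\]
Now \eqref{s1}, \eqref{s3} and \eqref{rough} give
\[
\|u\|_q^{-q}\int G(U)\le\Big(\kappa+\frac CL\Big)\Big(1-\frac{c'b}L\Big)+Ce^{-cL^{1/q}}+\frac C{bL}.
\]
This is less than $\kappa$ for large $b$, contradicting \eqref{contra}.

\medskip\noindent\emph{The threshold in (b).}
Let $q\le3/2$, and put $b_c=\sup\{b:S(b)>\kappa\}$. We have just shown that $b_c<\infty$. Fix $u_0\in\cU$, and test with $b^{1/\be}u_0$ for $b<1$. Since $F_b(bt)\ge t/(1+t)$, this gives $S(b)\ge cb^{1-q}$, so $b_c>0$.

For each $t>0$, $F_b(t)$ is strictly decreasing in $b$. Hence for $b<b_c$ we have $S(b)>\kappa$, and Lemma \ref{L5} applies. If $b>b_c$, a maximizer for $S(b)$ would give $S(b')>\kappa$ for $b_c<b'<b$, which is impossible.\qed

\section{Proofs of Corollaries \ref{C1} and \ref{C2}}

By [FM, Theorem 7], the closed extension of convolution with $c_\al|x|^{\al-n}$ is the inverse of $(-\Delta)^{\al/2}$ on $W^{\al,q}(\R^n)$.

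\medskip\noindent\emph{Proof of Corollary \ref{C1}.}
By Theorem \ref{T3}, it is enough to check that $\gamma_{n,\al}>q$ when $q\ge3$ is an integer. From the definitions,
\[
\gamma_{n,\al}^{1/\be}=(q-1)(4\pi)^{\al/2}\,\Gamma\big(1+\tfrac\al2\big)\frac{\Gamma(1+\frac n2)^{1/\be}}{\Gamma(1+\frac n{2\be})}.
\]
By the convexity of $\log\Gamma$, the last fraction is at least $1$, and $\Gamma(1+s)\ge e^{s\psi(1)}$. Since $4\pi e^{\psi(1)}>7$, we get $\gamma_{n,\al}^{1/\be}>7^{\al/2}(q-1)$. If $q\ge4$, then $(1-1/q)^q\ge1/4\ge1/q$, so $q-1\ge q^{1/\be}$. If $q=3$, then $\al\ge1/3$, and $2\cdot7^{1/6}>3^{2/3}$.\qed

\medskip\noindent\emph{Proof of Corollary \ref{C2}.}
Here $q=\be=2$. Write $\gamma=\gamma_{n,n/2}=(2\pi)^n/|B_1|$. With the normalization $A_g=1$ we have $\|f\|_2^2=\gamma^{-1}\|(-\Delta)^{n/4}u\|_2^2$. Lemma \ref{L2} and Plancherel's theorem give
\[
\cW(\mu)=\iint w(x-y)\mu(x)\mu(y)\,dx\,dy,\qquad w(x)=n\int_0^\infty j_n(r|x|)\frac{r^{n-1}}{r^n+\gamma}\,dr,
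\]
where $j_n(r)$ is the average of $e^{ir\omega_1}$ over $\omega\in S^{n-1}$. For small $s>0$,
\[
\int_0^\infty j_n(r)r^{s-1}dr=\frac{2^{s-1}\Gamma(\frac s2)\Gamma(\frac n2)}{\Gamma(\frac{n-s}2)}=\frac1s+\log2+\frac{\psi(\frac n2)+\psi(1)}2+O(s).
\]
It follows that $w(x)=-n\log|x|+c_n+o(1)$ as $x\to0$, where
\[
c_n=\frac n2\big(\psi(\tfrac n2)+\psi(1)\big)-\frac n2\log\pi-\log\Gamma\big(1+\tfrac n2\big).
\]
Shrinking a compactly supported $\mu\in\cP$ and using Lemma \ref{L4}, we find
\[
\cN(\mu)+\cR=c_n-n\iint\log|x-y|\,\mu(x)\mu(y)\,dx\,dy .
\]
By truncation this holds on all of $\cP$. The sharp logarithmic Hardy--Littlewood--Sobolev inequality [B], [CL] states that
\[
-n\iint\log|x-y|\,\mu(x)\mu(y)\,dx\,dy-H(\mu)\le\frac n2\log\pi+\log\frac{\Gamma(\frac n2)}{\Gamma(n)}+\frac n2\big(\psi(n)-\psi(\tfrac n2)\big).
\]
Equality holds exactly for the translates and dilates of the density $\mu_0=c(1+|x|^2)^{-n}$. Adding $c_n$ gives $\cE_*+\cR=\log(2/n!)+\frac n2(\psi(n)+\psi(1))$, and hence the value of $\kappa$.

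Under $\mu_0$, the variable $(1+|x|^2)^{-1}$ has the Beta$(\frac n2,\frac n2)$ distribution, and its logarithm has variance $\psi'(\frac n2)-\psi'(n)$. So $\cV(\mu_0)=n^2(\psi'(\frac n2)-\psi'(n))$, which gives $b_*$.\qed

\end{document}
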